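\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{simplified}{Theorem 2$'$}
\newtheorem*{Hone}{Assumption (H1)}
\newtheorem*{Htwo}{Assumption (H2)}
\newtheorem*{Hthree}{Assumption (H3)}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ft}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{\Large Small eigenvalues of the Witten Laplacian and of the Kramers--Fokker--Planck operator: the case of arbitrarily many degrees of freedom}
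\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Eyring--Kramers formula, for the overdamped and the kinetic Langevin dynamics, whose relative error does not depend on the dimension. No harmonic, lattice or mean-field structure is assumed. The main hypothesis is a Poincar\'e inequality for the Gibbs measures obtained by restraining finitely many collective variables. The small eigenvalues are then, to leading order, those of a Markov chain on the minima of the free energy. Its rates have the Eyring--Kramers form, with the free energy in place of the potential and the root of a Grote--Hynes equation in place of the unstable frequency. We also treat Dirichlet boundary conditions for the overdamped dynamics. The result applies in regimes where the classical formula has the wrong exponent, and to spin systems at fixed temperature.\\
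\textbf{Keywords:} Witten Laplacian, Langevin dynamics, metastability, Eyring--Kramers formulas, Grote--Hynes theory, large dimension.\\
\textbf{MSC 2020:} 35P15, 35P20, 35Q84, 60J60, 82C31.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}

Let $\mathbb X$ be $\R^d$ or a flat torus of dimension $d$, and let $h>0$. We consider a potential $V:\mathbb X\to\R$ and a map $\theta:\mathbb X\to\R^k$, whose components are called the \emph{collective variables}. The integer $k$ is fixed, while $d$, $V$ and $\theta$ may depend on $h$ in any way. We assume that $V$ and $\theta$ belong to the class $\mc P$ of smooth functions whose derivatives of all orders grow at most polynomially, and that $e^{-V/h}dx$ has finite moments of all orders. These two conditions are purely qualitative.

We study the overdamped and the kinetic Langevin dynamics, with $\gamma>0$ fixed:
\begin{gather}
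dx_t=-\nabla V(x_t)\,dt+\sqrt{2h}\,dB_t,\tag{O}\\
dx_t=p_t\,dt,\qquad dp_t=-\nabla V(x_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma h}\,dB_t.\tag{K}
\end{gather}
The state is denoted by $w=x$ or $w=(x,p)$. The invariant measure $\nu$ is $e^{-V/h}dx$, multiplied in case (K) by the law $\mc N(0,hI)$ of $p$. Let $L$ be the generator and $P$ the closure in $L^2(\nu)$ of $-L$ on $C_c^\infty$. This operator is maximal accretive (see \cite[Chapter 5]{HN}). In case (O), $hP$ is unitarily equivalent to the Witten Laplacian $\Delta_{V/2,h}$. In case (K), $P$ is the Kramers--Fokker--Planck operator.

For $s\in\R^k$, the \emph{restrained potential}, the \emph{free energy} and the \emph{restrained measure} are
$$
V_s=V+\tfrac12|\theta-s|^2,\qquad F(s)=-h\log\int_{\mathbb X}e^{-V_s/h}dx,\qquad \mu_s=e^{(F(s)-V_s)/h}dx .
$$
These are the objects of umbrella sampling \cite{TV}, the stiffness of the restraint being absorbed in $\theta$. Differentiation gives
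\begin{equation}\label{eq.F}
\nabla F(s)=s-\int\theta\,d\mu_s,\qquad \nabla^2F(s)=I-h^{-1}\Cov_{\mu_s}(\theta).
\end{equation}
Given a critical point $z$ of $F$, consider the stationary solution of (O) or (K) with $V$ replaced by $V_z$, and set
$$
K_z(t)=h^{-1}\Cov\big(\theta(x_0),\theta(x_t)\big),\qquad \widehat K_z(\omega)=\int_0^\infty e^{-\omega t}K_z(t)\,dt .
$$
When $z$ is a saddle point, that is, a critical point of index one, Lemma~\ref{le.GH} will show that
\begin{equation}\label{eq.GH}
\det\big(\nabla^2F(z)+\omega\widehat K_z(\omega)\big)=0
\end{equation}
has a unique solution $\omega_z>0$. For a local minimum $a$ of $F$, we then put
\begin{equation}\label{eq.rate}
\ft r(a,z)=\frac{\omega_z}{2\pi}\left(\frac{\det\nabla^2F(a)}{|\det\nabla^2F(z)|}\right)^{1/2}e^{-(F(z)-F(a))/h}.
\end{equation}

\begin{remark}
If $V$ is quadratic with Hessian $H$ and $\theta$ is linear, the matrix in \eqref{eq.GH} equals $I-\theta(\rho+H+\theta^T\theta)^{-1}\theta^T$, with $\rho=\omega$ in case {\rm(O)} and $\rho=\omega^2+\gamma\omega$ in case {\rm(K)}. Thus \eqref{eq.GH} says that $-\rho$ is an eigenvalue of $H$, which defines the classical frequency.
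\end{remark}

\subsection{Spectral approach to metastability in large dimension}

For a fixed Morse function $V$, the exponentially small eigenvalues of $P$ obey the Eyring--Kramers formula as $h\to0$. This was proved in \cite{BEGK,BGK,HKN} for (O) and in \cite{HHS,BLM} for (K). Le Peutrec and Nectoux \cite{LN} treated Dirichlet boundary conditions with saddle points on the boundary, with the aim of justifying the rates used by kinetic Monte Carlo and accelerated dynamics algorithms. In all these works the dimension is fixed.

Estimates uniform in the dimension are known for the Allen--Cahn equation and its discretizations \cite{BBM,BG,DL,BD1}, and for a class of infinite-dimensional gradient systems \cite{BD2}. There the Gibbs measure still concentrates at the critical points of $V$, and the formula remains the harmonic one. For particle systems at fixed temperature, sharp prefactors are known for discrete mean-field models such as that of \cite{BBI}, and for diffusions whose barycentre is itself a Markov process \cite{Mon}. For the continuous Curie--Weiss model, the relative error in \cite{BM} is shown to vanish when the temperature also tends to zero. For general mean-field interactions on the circle, \cite{Ban} determines the exponential time scales.

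\subsection{Motivation and results}

\textbf{Motivation.} A molecular system has far more than $1/h$ degrees of freedom. Its typical configurations are at distance about $\sqrt{dh}$ from the critical points of $V$, so the Hessians at these points need not be relevant. In chemistry one therefore replaces the potential by a free energy and corrects the prefactor by a memory kernel, following Grote and Hynes \cite{GH} (see also \cite{Lan,SBB}). Equation \eqref{eq.GH} is their equation for a massless coordinate $s$ driven by the spring force $\theta-s$. Its usual derivation replaces the other degrees of freedom by a harmonic bath. We prove that \eqref{eq.rate} is the correct rate for a general class of anharmonic systems, uniformly in $d$. To our knowledge, no result of this generality was available for either dynamics.

\medskip\noindent
\textbf{Results.} We write $|\cdot|$ for the Euclidean norm of vectors and the operator norm of matrices and tensors, and $\nabla^3V[v]=\partial_v\nabla^2V$. Fix $A\ge1$. We begin with a simplified version of the main result.

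\begin{simplified}
Let $\mathbb X=\R^d$ and let $\theta$ be linear. Assume that
$$|\theta|\le A,\qquad |\nabla^2V|+|\nabla^3V|\le A,\qquad \nabla^2V+\theta^T\theta\ge 1/A.$$
Assume that $s\cdot\nabla F(s)\ge|s|/A$ for $|s|\ge A$, that $|\nabla F|+\operatorname{dist}(0,\sigma(\nabla^2F))\ge1/A$, and that the critical points of $F$ are two minima $a^\pm$ and a saddle point $z$. Then, for $h\le h_0$ and for both dynamics, $P$ has exactly one nonzero eigenvalue $\lambda$ in $\{\re\zeta\le c\}$, and
$$\lambda=\big(\ft r(a^+,z)+\ft r(a^-,z)\big)\big(1+O(h^\alpha)\big).$$
The positive numbers $h_0,c,\alpha$ and the implied constant depend only on $k,A,\gamma$.
\end{simplified}

The general result allows nonlinear collective variables, nonconvex restrained potentials and any number of wells. It requires three assumptions. The first says that $V_s$ is weakly anharmonic on the thermal scale $\sqrt h$, in operator norm. This does not prevent the total anharmonic contribution to $F$ from being large.

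\begin{Hone}
One has $\nabla^2V\ge-A$. There is a norm $\|\cdot\|_*\ge|\cdot|$ on $\R^d$ such that $\|\nabla\theta_i\|_*\le A$ and, for every critical point $s$ of $F$:
\begin{enumerate}
\item[(a)] for all $x,v$ and $t\geq0$, one has $\|e^{-t\nabla^2V_s(x)}v\|_*\le e^{At}\|v\|_*$ in case {\rm(O)}, and the stronger bound $\|\nabla^2V_s(x)v\|_*\le A\|v\|_*$ in case {\rm(K)};
\item[(b)] $\displaystyle h\int\Big(\sum_i|\nabla^2\theta_i|^2+\sup_{\|v\|_*\le1}|\nabla^3V_s[v]|^2\Big)d\mu_s\le\ve^2$.
\end{enumerate}
\end{Hone}

The second assumption says that $\theta$ captures all the slow degrees of freedom.

\begin{Htwo}
For every $s$ within distance $1/A$ of the convex hull of $\theta(\mathbb X)$ and every $u\in C_c^\infty(\mathbb X)$, one has $\Var_{\mu_s}(u)\le Ah\int|\nabla u|^2d\mu_s$.
\end{Htwo}

The third is the Morse hypothesis. Fix a Morse function $F_0\in C^2(\R^k)$ such that $s\cdot\nabla F_0(s)\ge|s|/A$ for $|s|\ge A$.

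\begin{Hthree}
One has $s\cdot\nabla F(s)\ge|s|/A$ for $|s|\ge A$ and, after adding a constant to $V$, $\|F-F_0\|_{C^2(B(0,1/\delta))}\le\delta$.
\end{Hthree}

\noindent\emph{Convention.} The letters $c,C,\alpha,\delta,\ve_0,r$ denote positive constants which depend only on $k,A,\gamma,F_0$. The same holds for the constants implied by $O(\cdot)$. The first three letters may change from line to line, and the last three are chosen small enough. From now on, (H1)--(H3) are assumed to hold with
$$\sqrt h\le\ve\le\ve_0 .$$

The critical points of $F$ and $F_0$ are in one-to-one correspondence. We write $z^0$ for the critical point of $F_0$ close to a critical point $z$ of $F$. Let $\ft U_0$ and $\ft U_1$ be the sets of local minima and of saddle points of $F$, and let $\ft m_0=\#\ft U_0$. The \emph{well} of $a\in\ft U_0$ is $W_a=\{w:|\theta(x)-a^0|<r\}$.

\begin{theorem}\label{th.count}
For both dynamics, the spectrum of $P$ in $\{\re\zeta\le c\}$ consists of $\ft m_0$ eigenvalues, counted with algebraic multiplicity. Their moduli are at most $e^{-c/h}$.
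\end{theorem}

Near a saddle point $z^0$, the set $\{F_0<F_0(z^0)\}$ has two local components, labelled $+$ and $-$. Choose a minimum $a_z^\pm$ in the global component containing each of them, and regard $z$ as an edge joining $a_z^+$ and $a_z^-$. Any such choice is allowed. Let $-Q$ be the generator of the Markov chain on $\ft U_0$ which leaves $a$ along each incident edge $z$ at rate $\ft r(a,z)$. We have $\ft r(a,z)=\ft c_z/\ft M_a$, where
$$
\ft M_a=\frac{e^{-F(a)/h}}{\sqrt{\det\nabla^2F(a)}},\qquad \ft c_z=\frac{\omega_z}{2\pi}\frac{e^{-F(z)/h}}{\sqrt{|\det\nabla^2F(z)|}} .
$$
Hence $Q$ is self-adjoint for the norm $|f|_{\ft M}^2=\sum_a\ft M_a|f(a)|^2$, with quadratic form
$$\mc E(f)=\sum_{z\in\ft U_1}\ft c_z|j_z|^2,\qquad j_z=f(a_z^+)-f(a_z^-).$$

\begin{theorem}\label{th.main}
For both dynamics, the following hold.
\begin{enumerate}
\item Let $\kappa_1,\dots,\kappa_{\ft m_0}$ be the eigenvalues of $Q$. The eigenvalues of Theorem~\ref{th.count} can be labelled so that
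$$\lambda_j=\kappa_j\big(1+O(\ve^\alpha)\big),\qquad 1\le j\le\ft m_0.$$
\item If $w_0$ has law $\nu(\cdot\,|W_a)$ then, for all $t\ge0$ and $a'\in\ft U_0$,
$$\mathbb P(w_t\in W_{a'})=e^{-tQ}(a,a')+O\big(\ve^\alpha\sqrt{\ft M_{a'}/\ft M_a}\big).$$
\end{enumerate}
\end{theorem}

We next consider Dirichlet conditions in case (O). For a Borel set $\Omega$, let $P^D_\Omega$ be the operator associated with the form $h\int|\nabla u|^2d\nu$ on the functions of $H^1(\nu)$ vanishing almost everywhere outside $\Omega$. This is the usual Dirichlet realization when $\Omega$ is a smooth open set. When $\ft m_0\ge2$, the \emph{committor} $q_a$ is the minimizer of this form among the functions equal to $1$ on $W_a$ and to $0$ on the other wells.

\begin{theorem}\label{th.Dir}
In case {\rm(O)}, the following hold.
\begin{enumerate}
\item Let $\emptyset\neq\ft U'\subsetneq\ft U_0$ and $\Omega=\mathbb X\setminus\bigcup_{a\notin\ft U'}W_a$. The spectrum of $P^D_\Omega$ in $[0,c)$ consists of $\#\ft U'$ eigenvalues. Up to factors $1+O(\ve^\alpha)$, they are those of the form $\mc E$ restricted to the functions supported in $\ft U'$.
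\item Let $\Omega=\{q_a>1/2\}$. The spectrum of $P_\Omega^D$ in $[0,c)$ consists of one eigenvalue, equal to
$$2\sum_z\ft r(a,z)\,\big(1+O(\ve^\alpha)\big),$$
where the sum is over the edges with exactly one endpoint at $a$.
\end{enumerate}
\end{theorem}

The second item is the analogue in arbitrary dimension of the formula of \cite{LN} for saddle points on the boundary, with the same factor $2$. The surface $\{q_a=1/2\}$ plays the role of the stable manifold. We give two examples.

\begin{remark}[The classical exponent can be wrong]
Let $V=W(x_1)+\frac12|y|^2+g(x_1,|y|^2)$ with $y\in\R^{1/h}$. Here $W$ is a nondegenerate double well, quadratic at infinity, and $g\in C_c^\infty(\R\times(\frac12,\infty))$ is small. Theorem 2$\,'$ applies with $\theta$ a large multiple of $x_1$. The critical points of $V$, their values and their Hessians do not depend on $g$. However, polar coordinates in $y$ show that the barriers of $F$ converge to those of $W(x_1)+\frac12(\rho-\log\rho)+g(x_1,\rho)$. These do depend on $g$.
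\end{remark}

\begin{remark}[Fixed temperature]
Consider $N$ spins $\phi_i\in\R/2\pi\mathbb Z$ at temperature one, with energy
$$H_0(\phi)-\frac1{2N}\Big|\sum_iT(\phi_i)\Big|^2,\qquad \sup_i\Big(\sum_j|\partial_{ij}H_0|+\sum_{j,l}|\partial_{ijl}H_0|\Big)\le A,$$
where $T$ is smooth and $\R^k$-valued. Take $h=1/N$, $x=\phi/\sqrt N$, $\theta=N^{-1}\sum_iT(\phi_i)$, and let $V$ be $h$ times the energy. After enlarging $A$, {\rm(H1)} holds for both dynamics with $\|v\|_*=\sqrt N\max_i|v_i|$ and $\ve=O(N^{-1/2})$. Assumption {\rm(H2)} asks for a uniform spectral gap for $H_0$ in bounded external fields $s\cdot T$. Assumption {\rm(H3)} holds for large $N$ when the corresponding pressure converges in $C^2_{\rm loc}$ and the limiting free energy is Morse.

In case {\rm(O)}, the quartic Curie--Weiss model of \cite{BM} is covered in the same way, at every temperature at which $F$ is Morse. There {\rm(H2)} follows from tensorization and bounded perturbation, $F$ does not depend on $N$ up to a constant, and fourth moments give $\ve=O(N^{-1/4})$.
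\end{remark}

These results have limits. The exponent $\alpha$ is not optimized, whereas complete expansions exist in fixed dimension. Assumption (H2) excludes environments without a spectral gap. The second item of Theorem~\ref{th.main} is informative only when $\ft M_{a'}$ is not much larger than $\ft M_a$.

\subsection{Strategy and organization of the paper}

The quasi-modes of \cite{BEGK,DL,LN,LM,BLM} are error functions of a local coordinate across a saddle point of $V$. No such point is available here. We use instead the coordinate
$$\xi\simeq(\omega_z-L_z)^{-1}\,b\cdot(\theta-z)/\sqrt h,$$
where $L_z$ generates the restrained dynamics and $b$ is a null vector of the matrix in \eqref{eq.GH}. This is a nonlinear function of all the variables, but its Hessian is small in operator norm. The Poincar\'e inequality then has two consequences. First, $\xi$ almost solves the equations satisfied by the unstable coordinate of a quadratic saddle. Second, the pair $(\theta,\xi)$ is almost Gaussian under the restrained measure, as in Chatterjee's second order Poincar\'e inequalities \cite{Cha}. This reduces the Dirichlet form to a Gaussian integral in dimension $k+1$. Traces of Hessians, which may grow with $d$, never need to be estimated.

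In Section~\ref{se.count} we prove Theorem~\ref{th.count}, by combining the two-scale method \cite{GOVW,Lel,BB} with the hypocoercive estimate of \cite{DMS}. Section~\ref{se.restr} studies the restrained dynamics, and Section~\ref{se.quasi} constructs the quasi-modes. Theorems~\ref{th.main}, \ref{th.Dir} and 2$'$ are proved in Section~\ref{se.final}, where the projection argument is adapted from \cite{LM,BLM}.

\section{On the number of small eigenvalues of $P$}\label{se.count}

\subsection{Preliminary results}

From now on we use $w/\sqrt h$ as the variable, and still call it $w$. The function $\theta$ keeps its values, so that $|\nabla\theta|\le C\sqrt h$. The Hessian of $V/h$ in the new variable is the Hessian of $V$ in the old one. With $H=V/h$ in case (O) and $H=V/h+|p|^2/2$ in case (K),
$$
L=e^H\operatorname{div}(e^{-H}\ft B\nabla\,\cdot),\qquad \ft B=I\ \text{ in case (O)},\qquad \ft B=\begin{pmatrix}0&I\\-I&\gamma I\end{pmatrix}\ \text{ in case (K)}.
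$$
Write $\lp\cdot,\cdot\rp$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\nu)$. Functions of $\mc P$ belong to $D(P)\cap D(P^*)$, and
\begin{equation}\label{eq.form}
\lp Pu,v\rp=\int\nabla\bar v\cdot\ft B\nabla u\,d\nu .
\end{equation}
Let $\Gamma(u)=|\nabla u|^2$ in case (O) and $\Gamma(u)=\gamma|\nabla_pu|^2$ in case (K). If $u$ depends only on $x$, then
\begin{equation}\label{eq.B}
|\nabla u\cdot\ft B\nabla v|+|\nabla v\cdot\ft B\nabla u|\le C|\nabla u|\,\Gamma(v)^{1/2}.
\end{equation}
We set $\|u\|_1^2=\|u\|^2+\int\Gamma(u)d\nu$ and $\|u\|_{-1}=\sup_{\|v\|_1\le1}|\lp u,v\rp|$.

Let $\ft m(ds)=(2\pi h)^{-k/2}e^{-F(s)/h}ds$. Under the measure $\ft m(ds)\mu_s(dx)$, the marginal of $x$ is $e^{-V/h}dx$, and the law of $s$ given $x$ is $\mc N(\theta(x),hI)$. In particular, for every Borel set $\mc O\subset\R^k$,
\begin{equation}\label{eq.meas}
\nu(\theta\in\mc O)\le C\,\ft m\big(\mc O+B(0,\sqrt h)\big).
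\end{equation}

Let $P_0$ be the operator $P$ of case (O), acting on functions of $x$. The next lemma is the estimate of \cite{DMS} in the form that we need. It uses only the bound $\nabla^2V\ge-A$.

\begin{lemma}\label{le.DMS}
Let $c_0\in(0,1]$, and let $\Pi_0$ be the orthogonal projector of $L^2(\nu)$ onto the spectral subspace of $P_0$ for $[0,c_0)$. There are a self-adjoint operator $\frac12\le\mc M\le\frac32$ and a number $c>0$, depending only on $A,\gamma,c_0$, such that
$$\re\lp Pu,\mc Mu\rp\ge c\|(1-\Pi_0)u\|^2,\qquad u\in D(P).$$
\end{lemma}

\begin{proof}
In case (O), take $\mc M=1$. In case (K), it suffices to consider $u\in C_c^\infty$. Write $u=u^\circ+u^\perp$, where $u^\circ$ is the average in $p$. For functions of $x$, set $\mc Tg=p\cdot\nabla g$, so that $\mc T^*\mc T=P_0$. Define $g=(1+P_0)^{-1}u^\circ$ and $\mc Ru=\mc Tg$. Then $\|\mc R\|\le\frac12$, and
$$n^2:=\|P_0g\|^2+\|\nabla g\|^2=\lp P_0g,u^\circ\rp\ge\tfrac{c_0}2\|(1-\Pi_0)u^\circ\|^2.$$
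A computation gives
$$P^*\mc Ru=-P_0g+(p\cdot\nabla^2g\,p-\Delta g)+\gamma p\cdot\nabla g .$$
The last two terms have zero average in $p$. Their squared norms are $2\int|\nabla^2g|_{\rm HS}^2d\nu$ and $\gamma^2\|\nabla g\|^2$. By Bochner's formula, $\int|\nabla^2g|^2_{\rm HS}d\nu\le\|P_0g\|^2+A\|\nabla g\|^2$. Hence $\re\lp Pu,\mc Ru\rp\le-n^2+Cn\|u^\perp\|$.

Next, $\mc RPu=\mc T(1+\mc T^*\mc T)^{-1}\mc T^*u^\perp$, so $|\lp\mc RPu,u\rp|\le\|u^\perp\|^2$. Finally, $\re\lp Pu,u\rp\ge\gamma\|u^\perp\|^2$ by the Gaussian Poincar\'e inequality. The lemma follows with $\mc M=1-\sigma(\mc R+\mc R^*)$ and $\sigma>0$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{th.count}}

\textbf{Step 1. $P_0$ has at least $\ft m_0$ small eigenvalues.} Let $a\in\ft U_0$. By \eqref{eq.F}, (H2) and Chebyshev's inequality, $\mu_a(W_a)\ge\frac12$. Since $V\le V_a$, this gives $\nu(W_a)\ge\frac12e^{-F(a)/h}$. Take a cut-off $\chi$ equal to $1$ on $B(a^0,r)$ and supported in $B(a^0,2r)$. By \eqref{eq.meas}, the Rayleigh quotient of $\chi(\theta)$ is $O(e^{-c/h})$. These $\ft m_0$ functions have disjoint supports.

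\medskip\noindent
\textbf{Step 2. $P_0$ has at most $\ft m_0$ spectral values below a constant $c_0$.} We first show that there are $\ft m_0$ linear forms on $L^2(\ft m)$ on whose common kernel
\begin{equation}\label{eq.lowdim}
\int g^2d\ft m\le Ch\int|\nabla g|^2d\ft m .
\end{equation}
Localize with a fixed quadratic partition of unity, made of functions supported in small balls around the critical points of $F_0$ and one function vanishing near these points. The IMS error is $O(h)\int g^2d\ft m$. For a unit vector $e$ and $t\in\R$, expanding $\int(\partial_eg-th^{-1}g\,\partial_eF)^2d\ft m\ge0$ gives
$$h\int|\partial_eg|^2d\ft m\ge\int\big(t(1-t)h^{-1}|\partial_eF|^2-t\,\partial_e^2F\big)g^2d\ft m .$$
Away from the critical points, take $t=\frac12$, sum over a basis, and use $|\nabla F|\ge c$ and $\nabla^2F\le I$. Near a critical point which is not a minimum, take $t=1$ and $e$ with $\partial_e^2F\le-c$. Near a minimum, $F$ is strongly convex, and the Poincar\'e inequality on the ball applies when the localized function has mean zero. This proves \eqref{eq.lowdim}.

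Now let $u\in C_c^\infty(\mathbb X)$ be real, and set $u_\theta(s)=\int u\,d\mu_s$. Let $\zeta$ be a $C$-Lipschitz cut-off, equal to $1$ within distance $1/(2A)$ of the convex hull of $\theta(\mathbb X)$ and to $0$ beyond distance $1/A$. On its support, (H2) gives
$$\Var_{\mu_s}(u)\le A\int|\nabla u|^2d\mu_s,\qquad h|\nabla u_\theta|^2=h^{-1}|\Cov_{\mu_s}(u,\theta)|^2\le C\int|\nabla u|^2d\mu_s .$$
Given $x$, we have $\zeta(s)=1$ with probability at least $\frac12$. So $g=\zeta u_\theta$ satisfies
$$\|u\|^2\le2\int g^2d\ft m+2A\|\nabla u\|^2,\qquad h\int|\nabla g|^2d\ft m\le C\|\nabla u\|^2+Ch\|u\|^2 .$$
By \eqref{eq.lowdim} and density, $\|u\|^2\le C\|\nabla u\|^2$ on a subspace of $H^1(\nu)$ of codimension at most $\ft m_0$. The min-max principle concludes.

\medskip\noindent
\textbf{Step 3. The operator $P$.} Let $\Pi_0$ be as in Lemma~\ref{le.DMS}, with this $c_0$. It has rank $\ft m_0$. For a function $g$ of $x$, one has $\|Pg\|=\|P^*g\|=\|\nabla g\|$ in case (K). So, in both cases, $P\Pi_0$ and $P^*\Pi_0$ have norm $O(e^{-c/h})$. Therefore $\widetilde P=(1-\Pi_0)P(1-\Pi_0)$ differs from $P$ by an operator of norm $O(e^{-c/h})$.

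By Lemma~\ref{le.DMS}, $\re\lp\widetilde Pu,\mc Mu\rp\ge c\|u\|^2$ on $D(P)\cap\Ran(1-\Pi_0)$. Hence $\|e^{-t\widetilde P}(1-\Pi_0)\|\le Ce^{-3c_1t}$ for a constant $c_1>0$, and
$$\|(\zeta-\widetilde P)^{-1}\|\le C(1+|\zeta|^{-1})\qquad\text{for }\re\zeta\le2c_1,\ \zeta\ne0.$$
By a Neumann series, the same bound holds for $P$ when moreover $|\zeta|\ge Ce^{-c/h}$. The Riesz projector $\Pi$ of $P$ for the circle $|\zeta|=c_1$ satisfies $\|\Pi-\Pi_0\|=O(e^{-c/h})$, so it has rank $\ft m_0$. This proves Theorem~\ref{th.count}.\qed

\medskip
We record a consequence of this proof. Since $\re\lp(P+1)u,u\rp=\|u\|_1^2$, we have $\|(P+1)^{-1}u\|_1\le\|u\|_{-1}$. Using the resolvent identity on both sides, we obtain $\|(\zeta-P)^{-1}u\|_1\le C\|u\|_{-1}$ for $|\zeta|=c_1$. The formula $1-\Pi=-\frac1{2\pi i}\oint\zeta^{-1}(\zeta-P)^{-1}P\,d\zeta$ on $D(P)$ then gives
\begin{equation}\label{eq.proj}
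\|(1-\Pi)u\|_1+\|\Pi Pu\|\le C\|Pu\|_{-1}.
\end{equation}
The same estimate holds for $P^*$ and $\Pi^*$.

\section{Study of the restrained dynamics}\label{se.restr}

Fix a critical point $z$ of $F$ and put $\vt=(\theta-z)/\sqrt h$. Let $L_z$, $T_t$ and $\nu_z$ be the generator, the semigroup and the invariant probability of the dynamics with potential $V_z$. We write $\E$ and $\|\cdot\|_z$ for the expectation and the $L^2$ norm under $\nu_z$. By \eqref{eq.F}, $z$ lies in the closed convex hull of $\theta(\mathbb X)$, so $\nu_z$ satisfies the Poincar\'e inequality with constant $A$. Moreover,
\begin{gather}
\nu=e^{-F(z)/h}e^{|\vt|^2/2}\nu_z,\qquad Lu=L_zu+\sum_i\vt_i\,\nabla\vt_i\cdot\ft B\nabla u,\label{eq.tilt}\\
\E\vt=0,\qquad K_z(t)=\E[\vt\,(T_t\vt)^T],\qquad K_z(0)=I-\nabla^2F(z).\label{eq.K}
\end{gather}
Let also $S_t$ be the reversible semigroup associated with the form $\E|\nabla u|^2$, where the gradient is taken in all the variables. Thus $S_t=T_t$ in case (O).

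\subsection{Almost affine functions}

In case (K), extend $\|\cdot\|_*$ to $\R^{2d}$ by adding the norms of the two components. For $u\in\mc P$, define
$$\ft N(u)=\sup\|\nabla u\|_*+\ve^{-1}\big\||\nabla^2u|\big\|_z .$$
By (H1), $\ft N(\vt_i)\le C$. The Poincar\'e inequality shows that, for $\ft B'=\ft B$ or $\ft B'=I$,
\begin{equation}\label{eq.conc}
\big\|\nabla u\cdot\ft B'\nabla v-\E[\nabla u\cdot\ft B'\nabla v]\big\|_z\le C\ve\,\ft N(u)\ft N(v).
\end{equation}

\begin{lemma}\label{le.N}
For all $t\ge0$, one has $\ft N(T_tu)+\ft N(S_tu)\le Ce^{Ct}\ft N(u)$.
\end{lemma}

\begin{proof}
Both diffusions have additive noise and a drift $\beta\in\mc P$ which is one-sided Lipschitz. Their semigroups therefore preserve $\mc P$, and one may differentiate along the flow (see \cite[Chapter 1]{Cer}). Let $J_{t',t}$ be the Jacobian of the flow between times $t'$ and $t$, and let $J_t=J_{0,t}$.

Since $\nabla^2V_z$ is symmetric, the bounds in (H1)(a) also hold in the Euclidean norm. By the product formula, $J_{t',t}$ and its transpose are bounded by $e^{C(t-t')}$ in both norms. For the process started at $w$, we have $\nabla T_tu=\mathbf E_w[J_t^T\nabla u(w_t)]$ and
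$$
\nabla^2T_tu[v,v]=\mathbf E_w\Big[\nabla^2u(w_t)[J_tv,J_tv]+\int_0^t\big(J_{t',t}^T\nabla u(w_t)\big)\cdot\nabla^2\beta(w_{t'})[J_{t'}v,J_{t'}v]\,dt'\Big].
$$
By (H1)(b), $|v'\cdot\nabla^2\beta[v,v]|\le\rho\,\|v'\|_*|v|^2$ for a function $\rho$ with $\|\rho\|_z\le\ve$. Hence
$$|\nabla^2T_tu|\le Ce^{Ct}\Big(T_t|\nabla^2u|+\sup\|\nabla u\|_*\int_0^tT_{t'}\rho\,dt'\Big).$$
We conclude because $T_t$ is a contraction of $L^2(\nu_z)$. The proof for $S_t$ is the same.
\end{proof}

\subsection{Gaussian approximation}

\begin{lemma}\label{le.CLT}
There is a constant $\alpha_0>0$ with the following property. Let $Y$ be a vector of at most $k+1$ centred real functions with $\ft N(Y_i)\le N$, where $N\ge1$. Let $Y'$ be a centred Gaussian vector with the same covariance $\Sigma$. Then, for every $g\in C_b^2$,
$$|\E g(Y)-\E g(Y')|\le CN^2\ve^{\alpha_0}\|g\|_{C^2}.$$
\end{lemma}

\begin{proof}
Put $\hat Y_i=\int_0^tS_{t'}Y_i\,dt'$. For $\varphi\in C^1_b$, integration by parts gives
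$$\E[(Y_i-S_tY_i)\varphi(Y)]=\sum_j\E[(\nabla\hat Y_i\cdot\nabla Y_j)\,\partial_j\varphi(Y)].$$
We have $\|S_tY_i\|_z\le CNe^{-t/A}$, and so $\E[\nabla\hat Y_i\cdot\nabla Y_j]=\Sigma_{ij}+O(N^2e^{-t/A})$. By \eqref{eq.conc} and Lemma~\ref{le.N},
$$\Big|\E[Y_i\varphi(Y)]-\sum_j\Sigma_{ij}\E\,\partial_j\varphi(Y)\Big|\le CN^2(e^{-t/A}+\ve e^{Ct})\|\varphi\|_{C^1}.$$
Choose $t$ so that both terms in the parenthesis equal $\ve^{\alpha_0}$.

Take $Y'$ independent of $Y$ and differentiate $\E g(\sqrt\sigma Y+\sqrt{1-\sigma}Y')$ with respect to $\sigma\in(0,1)$. Apply the last inequality to $Y$ and Gaussian integration by parts to $Y'$. The terms containing $\Sigma$ cancel, so the derivative is $O(N^2\ve^{\alpha_0}\sigma^{-1/2}\|g\|_{C^2})$. It remains to integrate in $\sigma$.
\end{proof}

Fix $\chi\in C_c^\infty(B(0,2),[0,1])$ equal to $1$ on $B(0,1)\subset\R^k$. Below, $R=(\beta_0\log\frac1\ve)^{1/2}$ for a small constant $\beta_0>0$. Note that $R\sqrt h$ is small, since $\ve\ge\sqrt h$.

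\begin{corollary}\label{co.mass}
For $a\in\ft U_0$, one has $\nu(W_a)=\ft M_a(1+O(\ve^\alpha))$.
\end{corollary}

\begin{proof}
Take $z=a$. The function $\chi(\cdot/R)e^{|\cdot|^2/2}$ has $C^2$ norm $O(e^{3R^2})$. If $Y'$ is Gaussian with covariance $I-\nabla^2F(a)$, then $\E e^{|Y'|^2/2}=(\det\nabla^2F(a))^{-1/2}$. By \eqref{eq.tilt} and Lemma~\ref{le.CLT},
$$\int\chi(\vt/R)\,d\nu=\ft M_a\big(1+O(\ve^{\alpha_0}e^{3R^2}+e^{-cR^2})\big).$$
The set $W_a\cap\{|\vt|\ge R\}$ has measure $O(e^{-cR^2}\ft M_a)$, by \eqref{eq.meas} and the strong convexity of $F$ near $a$.
\end{proof}

\subsection{The Grote--Hynes frequency}

\begin{lemma}\label{le.GH}
If $z\in\ft U_1$, then \eqref{eq.GH} has a unique positive solution $\omega_z$, and $c\le\omega_z\le C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le.DMS} to $V_z$ with $c_0=1/A$. It gives $|K_z(t)|\le Ce^{-ct}$. Since $K_z'(t)_{ij}=-\E[\nabla\vt_i\cdot\ft B\nabla T_t\vt_j]$, Lemma~\ref{le.N} also gives $|K_z(t)-K_z(0)|\le Ct$.

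The matrix $K_z(t)$ is symmetric, by reversibility in case (O) and by reversal of the momenta in case (K). By Bochner's theorem, for $b\in\R^k$ there is a finite positive measure $\sigma_b$ such that
$$b\cdot K_z(t)b=\int\cos(t\rho)\,\sigma_b(d\rho),\qquad b\cdot\omega\widehat K_z(\omega)b=\int\frac{\omega^2}{\omega^2+\rho^2}\,\sigma_b(d\rho).$$
Thus $\ft A(\omega)=\nabla^2F(z)+\omega\widehat K_z(\omega)$ is nondecreasing, and has at least $k-1$ positive eigenvalues. Moreover, $\ft A(\omega)=\nabla^2F(z)+O(\omega)$ and $\ft A(\omega)=I+O(1/\omega)$. So its lowest eigenvalue vanishes somewhere, and only in an interval $[c,C]$.

Suppose that it vanishes at $\omega<\omega'$, and let $b\neq0$ be a null vector of $\ft A(\omega')$. Then $b\cdot\ft A(\omega)b=b\cdot\ft A(\omega')b$, so $\sigma_b$ is carried by $\{0\}$. The decay of $K_z$ forces $\sigma_b=0$. By \eqref{eq.K}, $b\cdot\ft A(\omega')b=|b|^2$, a contradiction.
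\end{proof}

\section{Quasi-modal construction}\label{se.quasi}

\subsection{Construction near a saddle point}

Let $\Phi$ be the standard Gaussian distribution function. Fix $\tau\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $z\in\ft U_1$, let $e^0$ be the unit eigenvector of $\nabla^2F_0(z^0)$ for its negative eigenvalue which points to the $+$ side. Let $e$ be the nearby unit eigenvector of $\nabla^2F(z)$. Put $\chi_R=\chi(\vt/R)$.

\begin{proposition}\label{pr.local}
For $z\in\ft U_1$, there is a function $\varphi_z\in\mc P$ with values in $[0,1]$ such that
\begin{gather}
\int\chi_R^2\,\Gamma(\varphi_z)\,d\nu=\ft c_z\big(1+O(\ve^\alpha)\big),\label{eq.loc1}\\
\int_{|\vt|\le2R}|L\varphi_z|^2d\nu+\int_{R\le|\vt|\le2R}\big(\Gamma(\varphi_z)+|\varphi_z-\tau(e\cdot\vt)|^2\big)d\nu\le C\ve^\alpha\ft c_z.\label{eq.loc2}
\end{gather}
\end{proposition}

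\begin{proof}
Write $\omega=\omega_z$, $K=K_z$ and $F''=\nabla^2F(z)$.

\medskip\noindent
\textbf{Step 1. The reaction coordinate.} Let $b$ be a unit vector with $(F''+\omega\widehat K(\omega))b=0$, and define
$$\xi=\int_0^{t_*}e^{-\omega t}\,T_t(b\cdot\vt)\,dt,\qquad t_*=\beta_1\log\tfrac1\ve .$$
Then $\E\xi=0$, $\|\xi\|_z\le C$ and $\ft N(\xi)\le Ce^{Ct_*}$. We fix the constant $\beta_1>0$ so small that $e^{-\omega t_*}$, $\ve\ft N(\xi)^2$ and $\ve^{\alpha_0}\ft N(\xi)^2$ are all $O(\ve_1)$, where $\ve_1=\ve^{\alpha_1}$ and $\alpha_1\in(0,\alpha_0]$ is a constant. We have
\begin{equation}\label{eq.res}
L_z\xi=\omega\xi-b\cdot\vt+\varrho,\qquad \varrho=e^{-\omega t_*}T_{t_*}(b\cdot\vt),\qquad \|\varrho\|_z=O(\ve_1).
\end{equation}
Set $v=\E\xi^2$ and $m=\E[\vt\xi]=\widehat K(\omega)b+O(\ve_1)$. Let $Y_i=\nabla\vt_i\cdot\ft B\nabla\xi$. By \eqref{eq.res}, \eqref{eq.K} and the choice of $b$,
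\begin{gather}
\E Y=-\E[\vt L_z\xi]=\big(K(0)-\omega\widehat K(\omega)\big)b+O(\ve_1)=b+O(\ve_1),\label{eq.Y}\\
\E\Gamma(\xi)=-\E[\xi L_z\xi]=b\cdot m-\omega v+O(\ve_1).\label{eq.Gam}
\end{gather}
Now \eqref{eq.Gam} gives $\E\Gamma(\xi)\le C$, while \eqref{eq.Y} and \eqref{eq.B} give $\E\Gamma(\xi)\ge c$. Multiplying $b$ by a number in $[c,C]$, we may therefore assume that $\E\Gamma(\xi)=\omega$. By \eqref{eq.conc},
\begin{equation}\label{eq.small}
\|Y-b\|_z+\|\Gamma(\xi)-\omega\|_z=O(\ve_1).
\end{equation}
Moreover, $F''b=-\omega m+O(\ve_1)$. Combined with \eqref{eq.Gam}, this yields
\begin{equation}\label{eq.key}
v+m\cdot(F'')^{-1}m=-1+O(\ve_1).
\end{equation}

We define $\varphi_z=\Phi(\xi)$. The sign of $b$ will be chosen in Step 2. Since $\Phi''(t)=-t\Phi'(t)$, the relations \eqref{eq.tilt} and \eqref{eq.res} give
$$L\varphi_z=\Phi'(\xi)\big[\vt\cdot(Y-b)+\varrho+\xi\,(\omega-\Gamma(\xi))\big].$$
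The functions $\Phi'(t)$ and $t\Phi'(t)$ are bounded. Hence, by \eqref{eq.small} and \eqref{eq.tilt},
\begin{equation}\label{eq.Lphi}
\int_{|\vt|\le2R}|L\varphi_z|^2d\nu\le Ce^{3R^2}\ve_1^2\,e^{-F(z)/h}.
\end{equation}

\noindent
\textbf{Step 2. The Gaussian model.} Write the Gaussian vector having the covariance of $(\vt,\xi)$ as $(\Theta\mc G,\ell\cdot\mc G)$, with $\mc G$ standard in $\R^{k+1}$. Thus $\Theta\Theta^T=I-F''$, $\Theta\ell=m$ and $|\ell|^2=v$. Multiplying the density of $\mc G$ by $e^{|\Theta g|^2/2}$ produces $(2\pi)^{-(k+1)/2}e^{-g\cdot\ft Sg/2}$, where $\ft S=I-\Theta^T\Theta$.

The eigenvalues of $\ft S$ are those of $F''$ together with $1$, and $\ft S^{-1}=I+\Theta^T(F'')^{-1}\Theta$. So \eqref{eq.key} reads $\ell\cdot\ft S^{-1}\ell=-1+O(\ve_1)$, and
$$\det(\ft S+2\ell\ell^T)=\det\ft S\,(1+2\ell\cdot\ft S^{-1}\ell)=|\det F''|\,(1+O(\ve_1)).$$
The matrix $\ft S+2\ell\ell^T$ is bounded and has at least $k$ eigenvalues larger than $c$. By the last identity, $\ft S+2\ell\ell^T\ge c$. It follows that
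\begin{equation}\label{eq.gauss}
\E\big[\Phi'(\ell\cdot\mc G)^2e^{|\Theta\mc G|^2/2}\big]=\frac{1+O(\ve_1)}{2\pi\sqrt{|\det F''|}} .
\end{equation}

The vector $\Theta^Te$ is an eigenvector of $\ft S$ for its negative eigenvalue $-\sigma$. In orthonormal coordinates $g=(g_0,g')$ with first axis along $\Theta^Te$,
$$g\cdot\ft Sg=-\sigma g_0^2+g'\cdot\ft S'g',\qquad \ft S'\ge c,\qquad e\cdot\Theta g=\sqrt{1+\sigma}\,g_0 .$$
We have $\ell'\cdot\ft S'^{-1}\ell'\le\ell_0^2/\sigma-\frac12$. In particular $\ell_0\ne0$, and we choose the sign of $b$ so that $\ell_0>0$. If $(\ell\cdot g)g_0\le0$, then $\ell_0|g_0|\le|\ell'\cdot g'|$, and the Cauchy--Schwarz inequality gives
$$\sigma g_0^2\le\Big(1-\frac{\sigma}{2\ell_0^2}\Big)g'\cdot\ft S'g'.$$
Thus $g\cdot\ft Sg\ge c|g|^2$ on this set. Also, $g\cdot\ft Sg\ge c|g|^2-C$ on $\{|e\cdot\Theta g|\le1\}$. Outside these two sets, $|\Phi(\ell\cdot g)-\tau(e\cdot\Theta g)|^2\le e^{-(\ell\cdot g)^2}$. Using $\ft S+2\ell\ell^T\ge c$ once more, we obtain
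\begin{equation}\label{eq.tail}
\E\Big[\big(\Phi'(\ell\cdot\mc G)^2+|\Phi(\ell\cdot\mc G)-\tau(e\cdot\Theta\mc G)|^2\big)e^{|\Theta\mc G|^2/2}\,\mathbf 1_{|\Theta\mc G|\ge R/2}\Big]\le Ce^{-cR^2}.
\end{equation}

\noindent
\textbf{Step 3. Conclusion.} Use \eqref{eq.tilt} to write the remaining integrals as expectations under $\nu_z$. In $\Gamma(\varphi_z)=\Phi'(\xi)^2\Gamma(\xi)$, replace $\Gamma(\xi)$ by $\omega$ using \eqref{eq.small}. Bound the indicator of the annulus by a smooth function of $\vt/R$ supported in $\{R/2\le|\vt|\le3R\}$.

The resulting integrands are functions of $(\vt,\xi)$ with $C^2$ norm $O(e^{5R^2})$. By Lemma~\ref{le.CLT}, they can be evaluated in the Gaussian model with an error $O(e^{5R^2}\ve_1)$. Take $\beta_0\le\alpha_1/10$. Then \eqref{eq.loc1} and \eqref{eq.loc2} follow from \eqref{eq.Lphi}, \eqref{eq.gauss} and \eqref{eq.tail}, since $e^{-cR^2}=\ve^{c\beta_0}$.
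\end{proof}

\subsection{The wells of $F_0$}

In this subsection, we identify the critical points of $F$ with those of $F_0$. If $s$ is a minimum, set $\mc A(s)=\{s\}$. If $s$ is neither a minimum nor a saddle point, exactly one component of $\{F_0<F_0(s)\}$ has $s$ in its closure, and $\mc A(s)$ denotes the set of minima in this component.

\begin{lemma}\label{le.top}
\begin{enumerate}
\item Two minima in the same component of $\{F_0<t\}$ are joined by a path of edges $z$ with $F_0(z^0)<t$.
\item If $s_0$ is not a saddle point and $a\in\mc A(s_0)$, then $a\in\mc A(s)$ for all $s$ near $s_0$.
\item There is $\kappa>0$ such that, for $s\ne z^0$ near a saddle point $z^0$, one has $a_z^\pm\in\mc A(s)$ whenever $\pm e^0\cdot(s-z^0)\ge-\kappa|s-z^0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t$ increases, two components of $\{F_0<t\}$ can merge only at a saddle point. The corresponding edge joins a minimum of one to a minimum of the other. Item 1 follows by induction on the critical values.

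Item 2 is clear at a minimum. Otherwise, use a flow box or a Morse chart of index at least two. Every point near $s_0$ can be joined, along a path on which $F_0$ strictly decreases, to a fixed compact connected subset of $\{F_0<F_0(s_0)\}$. This set is joined to $a$ by a path on which $F_0\le F_0(s_0)-c$.

For item 3, choose $\kappa$ so that $F_0(s)>F_0(z^0)$ for $s\neq z^0$ near $z^0$ with $|e^0\cdot(s-z^0)|\le\kappa|s-z^0|$. Work in a Morse chart. If $F_0(s)>F_0(z^0)$, one can descend from $s$ to $z^0$, and then along either unstable half-axis. Otherwise $s$ lies on the $\pm$ side, and one can descend from $s$ to the $\pm$ half-axis. One concludes as for item 2.
\end{proof}

We fix a finite smooth partition of unity $(\chi_i)$ on $\R^k$, depending only on $F_0$ and $A$, with the following members.
\begin{itemize}
\item For $a\in\ft U_0$, a function $\chi_a$ equal to $1$ on $B(a^0,2r)$.
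\item For $z\in\ft U_1$, a function $\chi_z$ equal to $1$ near $z^0$. It is supported in a ball so small that item 3 applies there, that $F_0$ exceeds its values at $a_z^\pm$ there, and that $\nabla^2F_0$ is close to $\nabla^2F_0(z^0)$ there.
\item A function $\chi_\infty$ equal to $1$ outside a ball. On its support, $|s|\geq A$ and $F_0$ exceeds all its critical values by at least $1$.
\item Finitely many other functions with small compact supports.
\end{itemize}
By item 2, this can be done so that each index $i\notin\ft U_1$ comes with a minimum $a_i$ satisfying $a_i\in\mc A(s)$ for all $s\in\supp\chi_i$. The constant $\delta$ of (H3) is chosen after this partition.

\subsection{Construction of the quasi-modes}

Let $f:\ft U_0\to\mathbb C$. For $i\notin\ft U_1$, set $\Psi_i=f(a_i)$. For $z\in\ft U_1$, set $\sigma=(s-z)/\sqrt h$ and
$$\Psi_z(s,w)=f(a_z^-)+j_z\Big[\chi(\sigma/R)\,\varphi_z(w)+\big(1-\chi(\sigma/R)\big)\tau(e\cdot\sigma)\Big].$$
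We define
$$\Psi(s,w)=\sum_i\chi_i(s)\Psi_i(s,w),\qquad \psi_f(w)=\Psi(\theta(x),w),\qquad \iota f=\sum_af(a)\mathbf 1_{W_a}.$$
The function $\psi_f\in\mc P$ depends linearly on $f$ and equals $f(a)$ on $W_a$.

\section{Asymptotic equivalents of the small eigenvalues}\label{se.final}

\subsection{Quasi-modal estimates}

\begin{proposition}\label{pr.qm}
With $\eta=\ve^\alpha$, one has, for all $f$ and $f'$,
\begin{gather}
\|\psi_f-\iota f\|\le C\eta|f|_{\ft M},\qquad \|\iota f\|^2=(1+O(\eta))|f|^2_{\ft M},\label{eq.q1}\\
|\lp P\psi_f,\psi_{f'}\rp-\mc E(f,f')|\le C\eta\,\mc E(f)^{1/2}\mc E(f')^{1/2},\label{eq.q2}\\
\|P\psi_f\|_{-1}\le C\eta\,\mc E(f)^{1/2},\qquad \|P^*\psi_f\|_{-1}\le C\mc E(f)^{1/2}.\label{eq.q3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1. Proof of \eqref{eq.q1}.} The second relation is Corollary~\ref{co.mass}. On $\supp\chi_i$, the function $\Psi_i$ is a convex combination of values $f(a)$, where $a=a_i$ or $a=a_z^\pm$. Outside the balls $B(a'^0,r)$, $a'\in\ft U_0$, we have $F\ge F(a)+c$ on this support, by compactness and (H3). At infinity, $F$ grows at least linearly. So \eqref{eq.meas} gives $\|\psi_f-\iota f\|\le Ce^{-c/h}|f|_{\ft M}$.

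\medskip\noindent
\textbf{Step 2. The gradient of $\psi_f$.} Since $\chi_z(s)=1$ on the support of $\chi(\sigma/R)$,
\begin{equation}\label{eq.grad}
\nabla\psi_f=\sum_zj_z\,\chi_{R,z}\nabla\varphi_z+\sum_{l=1}^k\ft Z_l\,\frac{\nabla\theta_l}{\sqrt h},\qquad \ft Z=\sqrt h\,(\nabla_s\Psi)(\theta(x),w).
\end{equation}
Here the $\chi_{R,z}$ are the cut-offs of Proposition~\ref{pr.local}, and they have disjoint supports. We claim that
\begin{equation}\label{eq.Z}
\|\ft Z\|\le C\eta\,\mc E(f)^{1/2}.
\end{equation}
Indeed, $\ft Z$ is the value at $s=\theta(x)$ of
$$\sum_z\chi_zj_z\Big[\tfrac1R(\nabla\chi)(\tfrac\sigma R)\big(\varphi_z-\tau(e\cdot\sigma)\big)+\big(1-\chi(\tfrac\sigma R)\big)\tau'(e\cdot\sigma)\,e\Big]+\sqrt h\sum_i\Psi_i\nabla\chi_i .$$
The first term in the bracket is controlled by \eqref{eq.loc2}. The second is supported in $\{|\sigma|\ge R,\ |e\cdot\sigma|\le1\}$. Near $\supp\chi_z$ and for $|e\cdot\sigma|\le2$, Taylor's formula gives $F(s)-F(z)\ge h(c|\sigma|^2-C)$. By \eqref{eq.meas}, this term contributes $O(e^{-cR^2}\ft c_z|j_z|^2)$ to $\|\ft Z\|^2$.

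It remains to treat the last sum. Say that a minimum $a$ is \emph{active} at $s$ in either of two cases:
\begin{itemize}
\item $a=a_i$ and $s\in\supp\nabla\chi_i$;
\item $a=a_z^\pm$, $s\in\supp\nabla\chi_z$ and $\pm e^0\cdot(s-z^0)\ge-\kappa|s-z^0|$.
\end{itemize}
For small $\delta$ and $h$, if $s\in\supp\nabla\chi_i$, then $\Psi_i$ is a convex combination of values of $f$ at minima active at $s$. Since $\sum_i\nabla\chi_i=0$, the last sum is bounded by $C\max|f(a)-f(a')|$, the maximum being over active pairs.

For given $a\ne a'$, the set $\mc K$ where both are active is compact. It depends only on the partition, and contains neither minima nor saddle points. On $\mc K$ we have $a,a'\in\mc A(s)$. Apply item 1 of Lemma~\ref{le.top} at a point where $F_0$ attains its minimum on $\mc K$. It shows that $a$ and $a'$ are joined by edges with $F_0(z^0)\le\min_{\mc K}F_0-c$. By \eqref{eq.meas} and Lemma~\ref{le.GH},
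$$\nu(\theta\in\mc K)\,|f(a)-f(a')|^2\le Ce^{-c/h}\mc E(f).$$
This proves \eqref{eq.Z}.

\medskip\noindent
\textbf{Step 3. Proof of \eqref{eq.q2} and \eqref{eq.q3}.} Insert \eqref{eq.grad} for $f$ and $f'$ in \eqref{eq.form}. The products of the first sums give $\sum_zj_z\bar j'_z\int\chi_{R,z}^2\Gamma(\varphi_z)d\nu$. The other products are bounded using \eqref{eq.B}, \eqref{eq.Z} and \eqref{eq.loc1}. This gives \eqref{eq.q2}.

For $u\in C_c^\infty$, an integration by parts in the first sum of \eqref{eq.grad} yields
$$
\lp P\psi_f,u\rp=-\sum_zj_z\int\bar u\,\big(\chi_{R,z}L\varphi_z+\nabla\chi_{R,z}\cdot\ft B\nabla\varphi_z\big)d\nu+\sum_l\int\ft Z_l\,\nabla\bar u\cdot\ft B\frac{\nabla\theta_l}{\sqrt h}\,d\nu .
$$
By \eqref{eq.B}, \eqref{eq.loc2} and \eqref{eq.Z}, this is $O(\eta\,\mc E(f)^{1/2}\|u\|_1)$. Finally, $\|(P+P^*)\psi_f\|_{-1}^2\le4\int\Gamma(\psi_f)d\nu\le C\mc E(f)$, by \eqref{eq.form} and \eqref{eq.q2}.
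\end{proof}

\subsection{The interaction matrix}

Let $Jf=\Pi\psi_f$. Adjoints below refer to the norm $|\cdot|_{\ft M}$. We have $\mc E(f)\le Ce^{-c/h}|f|_{\ft M}^2$. By \eqref{eq.proj} and Proposition~\ref{pr.qm},
\begin{equation}\label{eq.J}
\|J-\iota\|=O(\eta),\qquad G:=J^*J=1+O(\eta).
\end{equation}
Hence $J$ is a bijection onto $\Ran\Pi$, by Theorem~\ref{th.count}. Furthermore,
$$\lp PJf,Jf'\rp=\lp P\psi_f,\psi_{f'}\rp-\lp P\psi_f,(1-\Pi^*)\psi_{f'}\rp-\lp\Pi P\psi_f,(1-\Pi)\psi_{f'}\rp .$$
The last two terms are $O(\eta\,\mc E(f)^{1/2}\mc E(f')^{1/2})$, by \eqref{eq.proj} and \eqref{eq.q3}. With \eqref{eq.q2}, this shows that
\begin{equation}\label{eq.mat}
J^{-1}PJ=G^{-1}Q^{1/2}(1+\ft E)Q^{1/2},\qquad \|\ft E\|=O(\eta).
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th.main}]
\textbf{Step 1. Eigenvalues.} The matrix \eqref{eq.mat} has the same characteristic polynomial as $(1+\ft E)Q'$, where $Q'=Q^{1/2}G^{-1}Q^{1/2}$. By the min-max principle, the eigenvalues of the self-adjoint matrix $Q'$ satisfy $\kappa_j'=\kappa_j(1+O(\eta))$.

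Let $t\in[0,1]$, and let $\zeta\notin\sigma(Q')$ be an eigenvalue of $(1+t\ft E)Q'$. Then
$$1\le\|\ft E\|\,\|Q'(Q'-\zeta)^{-1}\|=\|\ft E\|\max_j\frac{\kappa'_j}{|\kappa'_j-\zeta|}.$$
So all eigenvalues lie in the union of the closed discs of centre $\kappa_j'$ and radius $\|\ft E\|\kappa_j'$. By continuity in $t$, each component of this union contains as many eigenvalues as centres. A component containing $\kappa_j'$ has diameter $O(\eta\kappa_j')$. This proves item 1.

\medskip\noindent
\textbf{Step 2. The semigroup.} Set $f_t=e^{-tQ}f$ and write $e^{-tP}Jf=J(f_t+g_t)$. By \eqref{eq.mat}, $g_0=0$ and
$$G\dot g_t=-Q^{1/2}(1+\ft E)Q^{1/2}g_t-Q^{1/2}\ft EQ^{1/2}f_t+(G-1)Qf_t .$$
Taking the scalar product with $g_t$ gives
$$\frac d{dt}\lp Gg_t,g_t\rp_{\ft M}\le C\eta^2\mc E(f_t)+C\eta\,|g_t|_{\ft M}|Qf_t|_{\ft M}.$$
Diagonalizing $Q$ shows that $\int_0^\infty\mc E(f_t)dt\le\frac12|f|_{\ft M}^2$ and $\int_0^\infty|Qf_t|_{\ft M}dt\le\sqrt{\ft m_0}\,|f|_{\ft M}$. Hence $\sup_t|g_t|_{\ft M}\le C\eta|f|_{\ft M}$. Since $e^{-tP}$ is a contraction, \eqref{eq.J} yields
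$$\|e^{-tP}\iota f-\iota e^{-tQ}f\|\le C\eta|f|_{\ft M}.$$
Item 2 follows by taking $f=\mathbf 1_{\{a'\}}$ and the scalar product with $\mathbf 1_{W_a}/\nu(W_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.Dir}]
In case (O), $\Pi$ is an orthogonal projector and $\|(1-\Pi)u\|\le C\|\nabla u\|$. By \eqref{eq.J}, $\|\Pi u\|\le C|\iota^*u|_{\ft M}+C\eta\|u\|$. Therefore
\begin{equation}\label{eq.Poi}
\|u\|\le C\|\nabla u\|\qquad\text{whenever }\int_{W_a}u\,d\nu=0\text{ for all }a\in\ft U_0 .
\end{equation}
So the spectral projector $\Pi^D$ of $P^D_\Omega$ for $[0,c)$ has rank at most $\#\ft U'$ in item 1, and at most one in item 2.

We use the following observation. Suppose that $v$ belongs to the form domain of $P^D_\Omega$, and that $|\lp\nabla v,\nabla u\rp|\le\epsilon\|u\|_1$ for all $u$ in this domain. For $u=(1-\Pi^D)v$ we have $\|u\|_1^2\le C\|\nabla u\|^2=C\lp\nabla v,\nabla u\rp$, so
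\begin{equation}\label{eq.obs}
\|(1-\Pi^D)v\|_1\le C\epsilon .
\end{equation}

For item 1, apply this to $v=\psi_f$ with $f$ supported in $\ft U'$. By Proposition~\ref{pr.qm}, $\Pi^D\psi_f$ has squared norm $(1+O(\eta))|f|_{\ft M}^2$ and energy $(1+O(\eta))\mc E(f)$. These functions therefore span $\Ran\Pi^D$, and the min-max principle concludes.

For item 2, let $f=\mathbf 1_{\{a\}}$. The function $u=q_a-\psi_f$ vanishes on all the wells, so $\lp\nabla q_a,\nabla u\rp=0$. Thus $\|\nabla u\|^2=-\lp P\psi_f,u\rp$. By \eqref{eq.q3} and \eqref{eq.Poi},
$$\|q_a-\psi_f\|_1\le C\eta\,\mc E(f)^{1/2}.$$
Set $v=(2q_a-1)_+$. Since $\nabla v=2\nabla q_a$ on $\Omega$, the observation applies with $\epsilon=C\eta\,\mc E(f)^{1/2}$. Moreover, $|v-\iota f|\le2|q_a-\iota f|$, whence $\|v\|^2=\ft M_a(1+O(\eta))$.

The function $\min(q_a,1-q_a)$ also vanishes on all the wells. Testing $q_a$ against it shows that $\{q_a>\frac12\}$ and $\{q_a<\frac12\}$ carry the same energy. Hence $\|\nabla v\|^2=2\|\nabla q_a\|^2=2\mc E(f)(1+O(\eta))$. By \eqref{eq.obs}, the eigenvalue equals $2\mc E(f)\ft M_a^{-1}(1+O(\eta))$, as claimed.
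\end{proof}

\begin{proof}[Proof of Theorem 2$\,'$]
After enlarging $A$, (H1) holds with the Euclidean norm and $\ve=A\sqrt h$. Assumption (H2) holds for all $s$ by the Brascamp--Lieb inequality. It remains to remove the dependence on $F_0$. In this proof, constants depend only on $k,A,\gamma$.

We claim that $|\nabla^2F|+|\nabla^3F|\le C$. The bound on $\nabla^2F$ follows from \eqref{eq.F} and (H2). For a unit vector $b$, we have $\partial_b^3F(s)=-h^{-1/2}\int u^3d\mu_s$, where $u=b\cdot(\theta-\int\theta\,d\mu_s)/\sqrt h$ is affine. Let $S_t$ be the overdamped semigroup of $V_s$. By convexity, its Jacobians satisfy $|J_{t',t}|\le e^{-(t-t')/A}$. The formula in the proof of Lemma~\ref{le.N} then gives $|\nabla^2S_tu|\le C\sqrt h\,e^{-t/A}$. So $\hat u=\int_0^\infty S_tu\,dt$ satisfies $|\nabla^2\hat u|\le C\sqrt h$, and the Poincar\'e inequality gives
$$\int u^3d\mu_s=2\Cov_{\mu_s}(u,\nabla\hat u\cdot\nabla u)=O(\sqrt h).$$
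This proves the claim.

Since $F$ has a critical point in $B(0,A)$, the admissible functions $F-F(0)$ form a relatively compact subset of $C^2_{\rm loc}(\R^k)$. Every element $F_0$ of its closure is a Morse function with the required growth. For each such $F_0$, Theorem~\ref{th.main} holds with uniform constants on a neighbourhood of $F_0$. Finitely many of these neighbourhoods cover the closure. Finally, the graph consists of one edge joining $a^+$ and $a^-$, so the nonzero eigenvalue of $Q$ is $\ft r(a^+,z)+\ft r(a^-,z)$.
\end{proof}

\end{document}
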